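\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ka}{\mathbf{k}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{N}_{27}^{\#}}
\newcommand{\Gp}{\mathrm{G}}
\newcommand{\JorN}{\mathrm{JorN}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the geometric classification\\
of nilpotent Jordan algebras of dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashuba and Martin proved that the variety $\JorN_5$ of five-dimensional
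nilpotent Jordan algebras, over an algebraically closed field of characteristic
$\neq 2,3$, has five irreducible components. Four are orbit closures of rigid
algebras, and the fifth comes from an infinite family of non-rigid algebras.
We give a short self-contained proof, which needs neither the list of
isomorphism classes nor explicit curves between orbits.
\end{abstract}

\section{Introduction}

Throughout, $\ka$ is an algebraically closed field of characteristic $\neq 2,3$.
The nilpotent Jordan multiplications on an $n$-dimensional vector space $V$ form
an affine variety $\JorN_n$, and their isomorphism classes are the orbits of
$\Gp=\GL(V)$ on it. The problem of geometric classification is to find the
irreducible components of this variety. An algebra with open orbit in $\JorN_n$
is called rigid, and the closure of such an orbit is a component. A component
need not arise in this way, as F.~Flanigan \cite{Fl} observed in 1968 for
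associative algebras.

In 1980, G.~Mazzola \cite{Ma} showed that the commutative associative nilpotent
algebras of dimension $n\leq 6$ form an irreducible variety. The components of
$\JorN_n$ for $n\leq 4$ were described over $\mathbb{C}$ in \cite{AFM}. The five
components of $\JorN_5$ were found by I.~Kashuba and M.~E.~Martin \cite{KM}.
Their proof starts from the algebraic classification, which consists of
Mazzola's $25$ associative algebras together with the $35$ algebras and $6$
families of A.~Hegazi and H.~Abdelwahab \cite{HA}. It then joins the orbits by
some thirty explicit curves. Recently V.~Bovdi, I.~Kaygorodov, Yu.~Popov,
A.~Saydaliyev and Yu.~Volkov \cite{BKPSV} obtained the result again over
$\mathbb{C}$, as a corollary of the complete graph of primary degenerations,
which has $154$ edges. They also take the algebraic classification as known.

In this paper we prove the theorem of Kashuba and Martin directly. Apart from
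the algebra with one generator, every algebra in $\JorN_5$ is isomorphic to a
point of one of four affine spaces of multiplication tables. An affine space is
irreducible, so only its general point has to be put in normal form, and no
special case is ever examined. The five closed sets so obtained can be ordered
in such a way that the powers of the algebra grow while the dimension of the set
does not. This excludes all inclusions between them at once. We do not recover
the finer information on individual orbits given in \cite{KM,BKPSV}.

The idea of moving a linear space of multiplication tables by $\Gp$, and of
finding the dimension of the result from the fibres, goes back to
I.~Shafarevich's work \cite{Sh} on algebras with zero cube; see also
\cite{IKP,KKL}. Our Lemma~\ref{lem:dim} is the three-step version of the count
in \cite[Theorem~A]{IKP}. The dimensions of powers and of orbits are among the
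invariants already used in \cite{KM}. The only results we quote are the
power-associativity of Jordan algebras and textbook facts on dimension and
orbits.

Section~\ref{sec:algebras} introduces the algebras and the four affine spaces,
and contains all the work with the Jordan identity. In Section~\ref{sec:variety}
we define the variety and compute dimensions. Section~\ref{sec:families} finds
the general member of each affine space, and the main theorem is deduced in
Section~\ref{sec:main}.

\section{Jordan algebras: basic notions, four families in dimension five}
\label{sec:algebras}

\begin{defn}
A commutative $\ka$-algebra $\J$ is a \textbf{Jordan algebra} if
\begin{equation}\label{eq:jordan}
(z^2v)z=z^2(vz)\qquad\text{for all } z,v\in\J .
\end{equation}
Its \textbf{powers} are $\J^1=\J$ and $\J^m=\sum_{i+j=m}\J^i\J^j$. It is
\textbf{nilpotent} if one of them is zero.
\end{defn}

Thus $\J^3=\J^2\J$ and $\J^4=\J^3\J+\J^2\J^2$. Since $2\neq0$, the space $\J^2$
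is spanned by squares. In a Jordan algebra over a field of characteristic
$\neq 2$, every element generates an associative subalgebra
\cite[Chapter~IV]{Sc}. In particular, the non-zero powers of a nilpotent element
are linearly independent. We write $x^2y$ for $(x^2)y$ and $xy^2$ for $x(y^2)$,
and angle brackets denote linear span.

Fix a vector space $V$ with basis $n_1,\dots,n_5$. Table~\ref{tab} gives the
algebras which occur in the main theorem, under the names they have in
\cite{Ma,HA,KM}; here $\varepsilon,\phi\in\ka$. All multiplications in this
paper are commutative, and omitted products of basis vectors are zero.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|c|}
\hline
$\J$ & Multiplication table & $\dim\J^2$ & $\dim\J^3$ & $\dim\J^4$\\
\hline
$\J_{21}$ & $n_1n_2=n_3^2=n_4,\quad n_3n_4=n_1^2=n_2^2=n_5$ & $2$ & $1$ & $0$\\
\hline
$\J_{27}^{\varepsilon,\phi}$ & $n_1^2=n_3,\quad n_2^2=n_4,\quad n_2n_3=n_1n_4=n_5,$
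 & $3$ & $1$ & $0$\\
 & $n_2n_4=\varepsilon n_5,\quad n_1n_3=\phi n_5$ & & &\\
\hline
$\J_{40}$ & $n_1n_2=n_3,\quad n_2^2=n_1n_3=n_4,\quad n_1^2=n_2n_3=n_5$ & $3$ & $2$ & $0$\\
\hline
$\J_{22}$ & $n_1^2=n_2,\quad n_1n_2=n_3^2=n_4,\quad n_2^2=n_1n_4=n_5$ & $3$ & $2$ & $1$\\
\hline
$\epsilon_1$ & $n_in_j=n_{i+j}$ for $i+j\leq5$ & $4$ & $3$ & $2$\\
\hline
\end{tabular}
\caption{The algebras which define the components.}\label{tab}
\end{table}

The algebra $\epsilon_1$ is associative, hence Jordan, and its sixth power is
zero. The other algebras belong to the following families.

\begin{example}
Let $d=(d_1,d_2,d_3)$ be $(3,1,1)$, $(2,2,1)$ or $(2,1,2)$. Cut the basis into
consecutive blocks of these sizes, so that $V=V_1\oplus V_2\oplus V_3$. Let
$\Lin_d$ be the vector space of all commutative multiplications on $V$ with
\[
V_1V_1\subseteq V_2\oplus V_3,\qquad V_1V_2\subseteq V_3,\qquad V_2V_2=VV_3=0 .
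\]
Every member has $\J^4=0$, so it satisfies \eqref{eq:jordan}. We have
$\J_{21}\in\Lin_{311}$, $\J_{27}^{\varepsilon,\phi}\in\Lin_{221}$ and
$\J_{40}\in\Lin_{212}$.
\end{example}

\begin{example}\label{ex:M}
For $a,b,c\in\ka$, let $\M^{a,b,c}$ have basis $x,x^2,x^3,x^4,y$ and products
\[
x^ix^j=x^{i+j}\quad(i+j\leq4),\qquad y^2=ax^3+bx^4,\qquad x^2y=cx^4 .
\]
Give $x^i$ weight $2i$ and $y$ weight $3$. A product of basis vectors involves
only basis vectors whose weight is at least the sum of the weights of the
factors. Hence a product of four basis vectors is zero unless all four are $x$,
in which case it is $x^4$. So products of four elements do not depend on order
or brackets, which gives \eqref{eq:jordan}, and products of five elements
vanish. We identify $x,x^2,y,x^3,x^4$ with $n_1,\dots,n_5$; then
$\M^{1,0,0}=\J_{22}$.
\end{example}

The next theorem takes the place of the algebraic classification.

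\begin{thm}\label{thm:cover}
Every five-dimensional nilpotent Jordan algebra $\J$ is isomorphic to
$\epsilon_1$, to some $\M^{a,b,c}$, or to a member of $\Lin_{311}$, $\Lin_{221}$
or $\Lin_{212}$.
\end{thm}

\begin{proof}
In the chain $\J\supseteq\J^2\supseteq\J^3\supseteq\J^3\J\supseteq(\J^3\J)\J$,
each term is the previous one multiplied by $\J$. By nilpotency, the chain
decreases strictly until it reaches zero.

\smallskip
\emph{Case 1: $\dim\J^2=4$.} Let $B$ be the subalgebra generated by an element
$x\notin\J^2$, so that $\J=B+\J^2$. If $\J=B+\J^m$, then
$\J^2\subseteq B+\J^{m+1}$, and so $\J=B+\J^{m+1}$. Hence $\J=B$. The non-zero
powers of $x$ form a basis, and $\J\simeq\epsilon_1$.

\smallskip
\emph{Case 2: $\dim\J^2\leq3$ and $\J^3\J\neq0$.} The last four terms of the
chain must have dimensions $3,2,1,0$. Choose $u_2\in\J^2\setminus\J^3$,
$u_3\in\J^3\setminus\J^3\J$ and $0\neq u_4\in\J^3\J$. Define a quadratic form
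$q$ and linear forms $l,m$ on $\J$ by
\[
z^2\in q(z)u_2+\J^3,\qquad u_2z\in l(z)u_3+\J^3\J,\qquad u_3z=m(z)u_4 .
\]
None of these forms is zero, since otherwise two terms of the chain would
coincide. As $z^4=(z^2z)z=q(z)l(z)m(z)u_4$, there is an element $x$ with
$x^4\neq0$. Then $\J^2=\langle x^2,x^3,x^4\rangle$ and $x^4\J=0$.

Multiplication by $x$ maps $\langle x,x^2,x^3\rangle$ onto $\J^2$. We can
therefore complete $x,x^2,x^3,x^4$ to a basis by an element $y$ with $xy=0$.
Put $z=x+ty$ in \eqref{eq:jordan}, so that $z^2=x^2+t^2y^2$. The coefficient of
$t$ for $v=x$, and the coefficients of $1$ and $t$ for $v=y$, give
\[
x^3y=0,\qquad (x^2y)x=0,\qquad (x^2y)y=x^2y^2 .
\]
By the second equation, $x^2y=cx^4$ for some $c$. The third then reads
$x^2y^2=0$, so $y^2=ax^3+bx^4$ for some $a,b$. Thus $\J\simeq\M^{a,b,c}$.

\smallskip
\emph{Case 3: $\dim\J^2\leq3$ and $\J^3\J=0$.} We first show that $\J^4=0$.
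Identity \eqref{eq:jordan} now says that $x^2(xy)=0$ for all $x,y$. Replacing
$x$ by $x+ty$ gives $x^2y^2=-2(xy)^2$. Suppose that $w=x^2y^2\neq0$, so that
$\J^3\neq0$. If $\alpha x^2+\beta y^2+\gamma xy\in\J^3$, then multiplying by
$y^2$, $x^2$ and $xy$ in turn gives $\alpha w=\beta w=\gamma w=0$. So
$x^2,y^2,xy$ are independent modulo $\J^3$, contrary to $\dim\J^2\leq3$. Hence
$\J^2\J^2=0$, and $\J^4=0$.

It remains to write $\J=V_1\oplus V_2\oplus V_3$ as in the definition of
$\Lin_d$. If $\dim\J^2$ is $2$ or $3$, let $V_3$ be $\J^3$ when this is non-zero
and any line in $\J^2$ otherwise, and let $V_2$ be a complement of $V_3$ in
$\J^2$. If $\dim\J^2=1$, let $V_3=\J^2$. Squaring is then a quadratic form on a
four-dimensional complement of $V_3$, and we take for $V_2$ an isotropic line.
In both cases any complement $V_1$ of $V_2\oplus V_3$ will do. Finally, the zero
multiplication lies in every $\Lin_d$.
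\end{proof}

\section{The variety of nilpotent Jordan algebras, dimensions of orbits}
\label{sec:variety}

A multiplication on $V$ is a point of $\ka^{125}$, with its structure constants
as coordinates. By Theorem~\ref{thm:cover}, the set $\JorN_5$ of nilpotent
Jordan multiplications is defined by commutativity, \eqref{eq:jordan} and
$\J^6=0$. These conditions are polynomial, so $\JorN_5$ is an affine variety.
The group $\Gp=\GL(V)$ acts on it by change of basis. For a point or a subset
$S$, we write $S^{\Gp}$ for the union of the orbits which meet $S$. An algebra
$\J$ is \textbf{rigid} if $\J^{\Gp}$ is open in $\JorN_5$.

We use the following standard facts \cite[\S\S1, 3, 4, 8]{Hu}. If $S$ is
irreducible, then $\overline{S^{\Gp}}$ is irreducible and $\Gp$-stable. An orbit
$\J^{\Gp}$ is open in its closure and has dimension $25-\dim\Aut(\J)$. A proper
closed subset of an irreducible variety has smaller dimension. If $X$ is
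irreducible and all non-empty fibres of a morphism $f$ on $X$ have dimension
$r$, then $\dim\overline{f(X)}=\dim X-r$.

\begin{lem}\label{lem:closed}
For all $m$ and $s$, the set $\{\J\in\JorN_5\mid\dim\J^m\leq s\}$ is closed.
\end{lem}

\begin{proof}
The space $\J^m$ is spanned by the products of $m$ basis vectors. Their
coordinates are polynomials in the structure constants, so the set is defined by
the vanishing of minors.
\end{proof}

\begin{lem}\label{lem:dim}
The closures of $\Lin_{311}^{\Gp}$, $\Lin_{221}^{\Gp}$ and $\Lin_{212}^{\Gp}$
have dimensions $22$, $21$ and $21$.
\end{lem}

\begin{proof}
Let $U\subseteq\Lin_d$ consist of the algebras with $\J^2=V_2\oplus V_3$ and
$\J^3=V_3$. It is open by Lemma~\ref{lem:closed} and non-empty by
Table~\ref{tab}. Let $P\subseteq\Gp$ be the stabilizer of these two subspaces.
For $\J\in U$, we have $g\J\in U$ if and only if $g\in P$. So every non-empty
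fibre of the action map $\Gp\times U\to\JorN_5$ is isomorphic to $P$, and
\[
\dim\overline{\Lin_d^{\Gp}}=\dim\Lin_d+(25-\dim P).
\]
Here $\dim\Lin_d=\binom{d_1+1}{2}(d_2+d_3)+d_1d_2d_3$ and
$25-\dim P=d_1d_2+d_1d_3+d_2d_3$. The three sums are $15+7$, $13+8$ and $13+8$.
\end{proof}

\begin{lem}\label{lem:aut}
The orbits of $\epsilon_1$ and $\J_{22}$ have dimensions $20$ and $21$. The
orbit of each $\J_{27}^{\varepsilon,\phi}$ has dimension at most $20$.
\end{lem}

\begin{proof}
An automorphism of $\epsilon_1$ is determined by the image of $n_1$, which can
be any element outside $\epsilon_1^2$. So $\dim\Aut(\epsilon_1)=5$.

An automorphism of $\J=\J_{22}=\M^{1,0,0}$ is determined by the images $x',y'$
of $x,y$. Since $y'$ annihilates $\J^2$, they have the form
\[
x'=\alpha_1x+\alpha_2x^2+\alpha_3x^3+\alpha_4x^4+\beta y,\qquad
y'=\lambda y+\mu x^3+\nu x^4 ,
\]
and $\alpha_1\lambda\neq0$ because they are independent modulo $\J^2$. The
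relation $x'y'=0$ reads $\beta\lambda x^3+\alpha_1\mu x^4=0$, that is,
$\beta=\mu=0$. The relation $(y')^2=(x')^3$ then reads
$\lambda^2x^3=\alpha_1^3x^3+3\alpha_1^2\alpha_2x^4$, that is,
$\lambda^2=\alpha_1^3$ and $\alpha_2=0$. Conversely, every such pair has the
same multiplication table as $x,y$. So $\dim\Aut(\J_{22})=4$.

In $\J=\J_{27}^{\varepsilon,\phi}$, consider the pairs
$(u,v)\in\J^2\times\J^2$ with $n_1v+n_2u=0$. As $\dim\J^3=1$, they form a space
of dimension at least $5$. For such a pair, the product of $n_1+u$ and $n_2+v$
is zero, and their triple products equal those of $n_1$ and $n_2$ because
$\J^4=0$. So $n_1\mapsto n_1+u$, $n_2\mapsto n_2+v$ extends to an automorphism,
and $\dim\Aut(\J)\geq5$.
\end{proof}

\section{General members of the four families}\label{sec:families}

As in \cite{KM}, let $\Fam$ be the union of the orbits of the algebras
$\J_{27}^{\varepsilon,\phi}$ with $\varepsilon\phi\neq1$. These parameters are
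dense in $\ka^2$, so $\overline{\Fam}$ contains every
$\J_{27}^{\varepsilon,\phi}$.

A closed set contains an affine space as soon as it contains a non-empty open
subset of it. So, to place an affine space of multiplication tables inside a
closed $\Gp$-stable set, we may impose non-empty open conditions and change the
basis. If this leads to a smaller affine space of tables, we may do so again.

\begin{lem}\label{lem:21}
$\overline{\Lin_{311}^{\Gp}}=\overline{\J_{21}^{\Gp}}$.
\end{lem}

\begin{proof}
For $v,v'\in V_1$, write $vv'\in q(v,v')n_4+V_3$ and $vn_4=l(v)n_5$. We may
assume that $l\neq0$ and that $q$ is non-degenerate both on $V_1$ and on
$\ker l$. Take a hyperbolic basis $x,y$ of $\ker l$, and a vector $z\in V_1$
orthogonal to both with $q(z,z)=1$. Then $xn_4=yn_4=0$ and $zn_4\neq0$, and
modulo $V_3$ we have
\[
xy\equiv z^2\equiv n_4,\qquad x^2\equiv y^2\equiv xz\equiv yz\equiv0 .
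\]
Adding multiples of $n_4$ to $x,y,z$ changes $xz,yz,z^2$ by arbitrary elements
of $V_3$, and does not change $x^2,xy,y^2$. So we can arrange that $xz=yz=0$ and
$z^2=xy$. In the basis $x,y,z,z^2,z^3$ the table is now that of $\J_{21}$,
except that
\[
x^2=\beta z^3,\qquad y^2=\gamma z^3 .
\]
In this two-parameter family we may assume $\beta\gamma\neq0$. Choose $r,s,t$
with $r^2=\beta\gamma$, $s^2\beta=r^3$ and $st=r^2$. Replacing $x,y,z$ by
$sx,ty,rz$ makes $\beta=\gamma=1$.
\end{proof}

\begin{lem}\label{lem:27}
$\overline{\Lin_{221}^{\Gp}}=\overline{\Fam}$.
\end{lem}

\begin{proof}
Multiplication modulo $V_3$ gives a linear map from the three-dimensional
symmetric square $S^2V_1$ to $V_2$. We may assume that it is onto, and that the
binary quadratic form spanning its kernel has non-zero discriminant. This form
is then the product of two independent vectors $x,y\in V_1$. So
$x,y,x^2,y^2,n_5$ is a basis, in which the table is given by the five products
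\[
xy,\quad x^2y,\quad xy^2,\quad x^3,\quad y^3\ \in\ \ka n_5 .
\]
In this five-parameter family we may assume $x^2y\neq0$ and $xy^2\neq0$. Adding
a multiple of $x^2$ to $x$ makes $xy=0$ and changes no triple product. Rescaling
$x$ then makes $x^2y=xy^2$. In the basis $x,y,x^2,y^2,x^2y$ we obtain some
$\J_{27}^{\varepsilon,\phi}$.
\end{proof}

\begin{lem}\label{lem:40}
$\overline{\Lin_{212}^{\Gp}}=\overline{\J_{40}^{\Gp}}$.
\end{lem}

\begin{proof}
We may assume that $V_1V_2=V_3$, and that the bilinear form on $V_1$ given by
multiplication modulo $V_3$ is non-degenerate. Take a basis $x,y$ of $V_1$ made
of isotropic vectors, and write $u$ for $xy$. Then $x,y,u,xu,yu$ is a basis of
$V$, and $x^2,y^2\in V_3=\langle xu,yu\rangle$. Adding $\alpha u$ to $x$ changes
$x^2$ by $2\alpha\,xu$. It changes $u$ only by an element of $V_3$, and does not
affect $xu$ or $yu$. Doing the same for $y$, we can arrange that
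\[
x^2=\beta\,yu,\qquad y^2=\gamma\,xu .
\]
In this two-parameter family we may assume $\beta\gamma\neq0$. Choose $s,t$ with
$t^3=\beta^2\gamma$ and $s\beta=t^2$. Replacing $x,y$ by $sx,ty$ makes
$\beta=\gamma=1$, which is the table of $\J_{40}$.
\end{proof}

\begin{lem}\label{lem:22}
Every $\M^{a,b,c}$ lies in $\overline{\J_{22}^{\Gp}}$.
\end{lem}

\begin{proof}
Let $\J=\M^{a,b,c}$, where we may assume $a\neq0$. Here
$\J^3=\langle x^3,x^4\rangle$, $\J^4=\langle x^4\rangle$ and $\J^5=0$. The
element $y_1=y-cx^2$ satisfies
\[
y_1\J^2=0,\qquad xy_1=-cx^3,\qquad y_1^2\in ax^3+\J^4 .
\]
So $x_1=x+\frac{c}{a}y_1$ satisfies $x_1y_1\in\J^4$, as well as
$x_1^i\in x^i+\J^{i+1}$ for $i=2,3,4$. Subtracting a multiple of $x^3$ from
$y_1$, we get an element $y_2$ with
\[
y_2\J^2=0,\qquad x_1y_2=0,\qquad y_2^2=ax_1^3+b'x_1^4
\]
for some $b'\in\ka$. Finally, $x_2=x_1+\frac{b'}{3a}x_1^2$ satisfies $x_2y_2=0$
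and $y_2^2=ax_2^3$. In the basis $x_2,x_2^2,x_2^3,x_2^4,y_2/\sqrt a$ the table
is that of $\M^{1,0,0}=\J_{22}$.
\end{proof}

\section{The irreducible components of $\JorN_5$}\label{sec:main}

Following the order of the rows of Table~\ref{tab}, put
\[
\Co_1=\overline{\J_{21}^{\Gp}},\qquad
\Co_2=\overline{\Fam},\qquad
\Co_3=\overline{\J_{40}^{\Gp}},\qquad
\Co_4=\overline{\J_{22}^{\Gp}},\qquad
\Co_5=\overline{\epsilon_1^{\Gp}} .
\]

\begin{lem}\label{lem:components}
The sets $\Co_1,\dots,\Co_5$ are distinct, and they are the irreducible
components of $\JorN_5$. Their dimensions are $22,21,21,21,20$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:cover} and Lemmas \ref{lem:21}--\ref{lem:22}, these closed
sets are irreducible and cover $\JorN_5$. Lemmas \ref{lem:dim} and~\ref{lem:aut}
give their dimensions.

Let $i<j$. Some power of the algebra has larger dimension in row $j$ of
Table~\ref{tab} than in row $i$. Hence $\Co_j\not\subseteq\Co_i$, by
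Lemma~\ref{lem:closed}. An inclusion $\Co_i\subseteq\Co_j$ would therefore be
strict, which is impossible since $\dim\Co_i\geq\dim\Co_j$.
\end{proof}

\begin{lem}\label{lem:rigid}
The algebras $\epsilon_1$, $\J_{21}$, $\J_{22}$ and $\J_{40}$ have open orbits
in $\JorN_5$. The set $\Fam$ consists of infinitely many orbits, and its closure
contains no rigid algebra.
\end{lem}

\begin{proof}
Let $O$ be one of the four orbits, with closure $\Co_i$. If $O$ met another
component $\Co_j$, then $\Co_i\subseteq\Co_j$, because $\Co_j$ is closed and
$\Gp$-stable. So the complement of $O$ is
$(\Co_i\setminus O)\cup\bigcup_{j\neq i}\Co_j$, which is closed.

The orbits in $\Fam$ have dimension at most $20$ by Lemma~\ref{lem:aut}, while
$\dim\Co_2=21$. So there are infinitely many of them. An open orbit contained in
$\Co_2$ would have dimension $21$. It would also meet the dense subset $\Fam$,
and so be one of these orbits, a contradiction.
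\end{proof}

A scalar multiple of a nilpotent Jordan multiplication is again one. Thus
$\JorN_5$ is a union of lines through the origin, and is connected. Together
with Lemmas \ref{lem:components} and~\ref{lem:rigid}, this proves the theorem of
Kashuba and Martin.

\begin{thm}\label{thm:main}
Over an algebraically closed field of characteristic $\neq2,3$, the affine
variety $\JorN_5$ is connected and contains infinitely many $\Gp$-orbits. It has
exactly five irreducible components. Four of them are the orbit closures of
$\epsilon_1$, $\J_{21}$, $\J_{22}$ and $\J_{40}$, of dimensions $20$, $22$, $21$
and $21$, and these four algebras are rigid. The fifth is the closure of the
infinite union of orbits $\Fam$; it has dimension $21$ and contains no rigid
algebra.
\end{thm}

\begin{rem}
The assumption $3\neq0$ was used only for $\J_{22}$, in Lemmas \ref{lem:aut}
and~\ref{lem:22}. In characteristic $3$, the proof of Lemma~\ref{lem:22} still
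reduces to the algebras $\M^{a,b,0}$, and for $ab\neq0$ a rescaling turns these
into $\M^{1,1,0}$. For this algebra the computation in Lemma~\ref{lem:aut} gives
$\beta=\mu=0$ and $\alpha_1=\lambda^2=1$, so its automorphism group has
dimension $4$. Hence Theorem~\ref{thm:main} holds in characteristic $3$ with
$\M^{1,1,0}$ in place of $\J_{22}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFM} J.~M. Ancochea Berm\'udez, J.~Fres\'an, J.~Margalef Bentabol,
Contractions of low-dimensional nilpotent Jordan algebras,
Comm. Algebra 39 (2011) 1139--1151.

\bibitem{BKPSV} V.~Bovdi, I.~Kaygorodov, Yu.~Popov, A.~Saydaliyev, Yu.~Volkov,
Degenerations of Jordan algebras, arXiv:2610.31179 (2026).

\bibitem{Fl} F.~J. Flanigan,
Algebraic geography: varieties of structure constants,
Pacific J. Math. 27 (1968) 71--79.

\bibitem{HA} A.~S. Hegazi, H.~Abdelwahab,
Classification of five-dimensional nilpotent Jordan algebras,
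Linear Algebra Appl. 494 (2016) 165--218; arXiv:1401.3992.

\bibitem{Hu} J.~E. Humphreys,
Linear Algebraic Groups, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{IKP} M.~Ignatyev, I.~Kaygorodov, Yu.~Popov,
The geometric classification of $2$-step nilpotent algebras and applications,
arXiv:2103.01036 (2021).

\bibitem{KM} I.~Kashuba, M.~E. Martin,
Geometric classification of nilpotent Jordan algebras of dimension five,
J. Pure Appl. Algebra 222 (2018) 546--559; arXiv:1609.05594.

\bibitem{KKL} I.~Kaygorodov, M.~Khrypchenko, S.~A. Lopes,
The geometric classification of nilpotent algebras, arXiv:2102.10392 (2021).

\bibitem{Ma} G.~Mazzola,
Generic finite schemes and Hochschild cocycles,
Comment. Math. Helv. 55 (1980) 267--293.

\bibitem{Sc} R.~D. Schafer,
An Introduction to Nonassociative Algebras, Academic Press, 1966.

\bibitem{Sh} I.~R. Shafarevich,
Deformations of commutative algebras of class $2$,
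Leningrad Math. J. 2 (1991) 1335--1351.

\end{thebibliography}

\end{document}
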